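\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\erf}{erf}
\DeclareMathOperator{\erfc}{erfc}
\def\al{\alpha}\def\om{\omega}\def\Om{\Omega}\def\la{\lambda}\def\La{\Lambda}
\def\ep{\varepsilon}\def\dt{\partial_t}\def\ub{\overline u}
\def\A{\mathbb A}\def\BS{\mathbb S}\def\E{\mathbb E}\def\R{\mathbb R}
\def\Res{\mathcal R}\def\LL{\mathcal L}\def\rot{\psi^{\rm rot}}

\begin{document}

\title{Separation of a vortex sheet in the inviscid limit of Navier--Stokes and second grade flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that vorticity produced at a smooth no-slip wall can enter the fluid and survive in the inviscid limit. The domain is a disc, the initial velocity is a rigid rotation, and the forces converge strongly in $L^p(0,T;W^{1,p})$ for some $p>1$. The Navier--Stokes solutions converge in energy, without anomalous dissipation, to an Euler flow with a vortex sheet which grows out of the wall. The same happens for second grade fluids when $\al\le\nu^{1+\delta}$, and it is impossible when $\nu\le\al^{1+\delta}$.
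\end{abstract}

\section{Introduction}

This paper deals with the equations of second grade fluids
\begin{equation}\label{sg}
\dt v-\nu\Delta u+u\cdot\nabla v+\sum_jv_j\nabla u_j=-\nabla\pi+f,\qquad v=u-\al\Delta u,\qquad\dive u=0,
\end{equation}
in a smooth bounded planar domain $\Om$, with the no-slip condition
\begin{equation}\label{dir}
u|_{\partial\Om}=0.
\end{equation}
They reduce to the Navier--Stokes equations when $\al=0$ and to the $\al$--Euler equations when $\nu=0$. When both parameters vanish one expects the Euler system
\begin{equation}\label{euler}
\dt\ub+\dive(\ub\otimes\ub)=-\nabla\overline\pi+f,\qquad\dive\ub=0,\qquad\ub\text{ tangent to }\partial\Om.
\end{equation}
We write $\om=\curl u$ and $q=\curl v$.

For the Navier--Stokes equations on the torus, or with the free boundary condition $\om=0$, one has
\[
\|\om(t)\|_{L^p}\le\|\om(0)\|_{L^p}+\int_0^t\|\curl f\|_{L^p}.
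\]
So the inviscid limit stays in the class of flows with $L^p$ vorticity. A no-slip wall produces vorticity and this bound is lost. Busuioc and Iftimie proved that the conclusion persists if the viscosity is small compared to $\al$.

\begin{theorem}[{\cite[Theorems 1.2 and 6.3]{BI}}]\label{BIthm}
Let $f=0$, $1<p<\infty$, $\delta>0$ and $0\le\nu\le\al^{1+\delta}$. Suppose that the initial data $u_0\in W^{3,p}$ are divergence free, vanish on $\partial\Om$ and converge in $L^2$ to a field in $W^{1,p}$ as $\al\to0$, with $\al^{1/2}\|\nabla u_0\|_{L^2}$ and $\|q_0\|_{L^p}$ bounded. Then a subsequence of the solutions of \eqref{sg}--\eqref{dir} converges in $L^\infty_{loc}([0,\infty);L^2)$ to a solution of \eqref{euler} with vorticity in $L^\infty_{loc}([0,\infty);L^r)$ for some $r>1$. If $\nu=0$ one can take $r=p$.
\end{theorem}

They also observed that their bounds on $q$ break down when $\nu$ is of the size of $\al$ \cite[Proposition 6.2]{BI}. This does not tell whether the limit is affected, since the extra vorticity might collapse onto the wall. That is what happens whenever Navier--Stokes flows converge to a smooth Euler flow \cite{Kel}, and second grade flows do converge to smooth Euler flows when $\nu/\al$ is bounded \cite{LNTZ}.

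The underlying question is whether vorticity made by the wall can be found inside the fluid in the limit. For the Navier--Stokes equations, limits are expected to exchange vorticity with the boundary and to contain vortex sheets \cite{ILNS}. Interior bounds on the vorticity are a hypothesis in \cite{CV,CLNV,SWW}, and \cite{SWW} lists the accumulation of wall vorticity in the bulk as an open problem. Separation is known for the Prandtl equations \cite{DM,KVW}, and Prandtl layers are known to be unstable \cite{GN}, but these results concern a region which shrinks with $\nu$. The detached vortices computed in \cite{CB} appear to shrink as well. Convex integration gives Euler flows with a turbulent zone spreading from the wall \cite{BSW,VY}, but those works do not obtain them as viscous limits. To our knowledge, the following theorem is the first example of an inviscid limit in which a smooth wall sheds a vortex sheet that neither the data nor the forces contain.

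Let $\Om$ be the unit disc and $\A$ the Stokes operator. Put
\[
\ub_0(x)=(-x_2,x_1),\qquad u_0^\al=(1+\al\A)^{-1}\ub_0.
\]
These data have $q_0=2$ and satisfy the hypotheses of Theorem \ref{BIthm} for every $p$. For $\al=0$ the datum is $\ub_0$ itself. Consider the curve $|x|=1-s^7$, where $s\ge0$ is the polar angle. It leaves the wall tangentially at $x_0=(1,0)$. Let $s'$ be its arclength measured from $x_0$, and let $\Sigma_t\subset\Om$ be the arc $0<s'<t$.

\begin{theorem}\label{main}
Let $\delta>0$. There exist $p>1$, $T>0$, and forces $f^{\al,\nu}$, defined for small $\nu>0$ and $0\le\al\le\nu^{1+\delta}$, such that
\[
f^{\al,\nu}\to f\quad\text{strongly in }L^p(0,T;W^{1,p}(\Om))\quad\text{as }\nu\to0,
\]
and the solutions $u^{\al,\nu}$ of \eqref{sg}--\eqref{dir} with datum $u_0^\al$ and force $f^{\al,\nu}$ have the following properties.
\begin{itemize}
\item[(i)] $u^{\al,\nu}\to\ub$ in $C([0,T];L^2)$ and $\nu\int_0^T\|\nabla u^{\al,\nu}\|_{L^2}^2\to0$.
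\item[(ii)] The limit $\ub$ is a bounded weak solution of \eqref{euler} with datum $\ub_0$ and force $f$. It satisfies the energy equality.
\item[(iii)] There is $\overline\om\in L^\infty(0,T;L^p)$ such that, for every $t\in(0,T]$,
\begin{equation}\label{sheet}
\curl\ub(t)=\overline\om(t)-\Bigl(1-\frac{s'}t\Bigr)\mathcal H^1|_{\Sigma_t}\quad\text{in }\mathcal D'(\Om).
\end{equation}
\item[(iv)] The circulation of $f$ along $\partial\Om$ is zero, while that of $\ub(t)$ is $2\pi-t/2$.
\end{itemize}
All limits are uniform in $\al$. The Navier--Stokes case $\al=0$ is included.
\end{theorem}

In the regime of Theorem \ref{BIthm}, forces of this class cannot produce such a limit.

\begin{theorem}\label{second}
Let $\Om\subset\R^2$ be smooth and bounded, $1<p<\infty$, $\delta>0$ and $0\le\nu\le\al^{1+\delta}$. Let $u^{\al,\nu}\in L^\infty(0,T;W^{3,p})$ solve \eqref{sg}--\eqref{dir}, with data as in Theorem \ref{BIthm} and forces bounded in $L^1(0,T;W^{1,p})$. Then every weak limit as $\al\to0$ has vorticity in $L^\infty(0,T;L^p)$.
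\end{theorem}

We make three comments. First, the two theorems show that, for the forced problem, the exponent $1$ in the condition of Busuioc and Iftimie is the true threshold. If $\theta>1$, the limit with $\nu=\al^\theta$ stays in the class of $L^p$ vorticity. If $0<\theta<1$, it may fail to have even locally integrable vorticity. In particular Theorem \ref{second} has no analogue for the Navier--Stokes equations, and our Navier--Stokes limit is not a limit of $\al$--Euler solutions with the same force $f$.

Second, Kato's condition \cite{Kato} holds in Theorem \ref{main}, even with the dissipation taken over the whole disc. At this level of regularity it prevents neither separation nor the failure of Kelvin's theorem along the wall. The rate $\frac12$ in (iv) is the classical shedding rate $\frac12U^2$ of a boundary layer with outer speed $U=1$.

Third, the result has limitations. The forces depend on the viscosity, as they may in \cite{Kato} and as they do in the anomalous dissipation example of \cite{BD}. Their curls converge in $L^1(0,T;L^p)$, the class used by Vishik \cite{Vis}, but our $p$ is close to $1$. We do not decide the unforced problem, the inviscid limit towards a smooth Euler flow, or the case $\nu\approx\al$. Without forces, our datum gives a circularly symmetric flow which converges to $\ub_0$ \cite{LMN}.

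As in \cite{BD}, we construct the velocity and define the force as the residual. The difficulty is that each term of the vorticity equation has size $\nu^{-1/2}$ in a layer of width $\nu^{1/2}$. An arbitrary layer profile would put a singular measure in $\curl f$. We therefore need a solution of the nonlinear Prandtl equations in which a layer leaves the wall. We obtain it by cutting the Rayleigh layer, at distance $s$ from $x_0$, along the level where the velocity equals $s/t$. The fast part becomes a free shear layer and the slow part stays attached. The tools are the Crocco transformation (see \cite{OS}) and the similarity variables of the impulsively started plate and its wake \cite{Ste,Smi}. All remaining errors are bounded by a positive power of $\nu$ in $L^1$ and by a negative power in $L^\infty$, so they vanish in some $L^p$ with $p>1$.

Section \ref{s2} contains notation and an estimate for the unforced flow. The two layers are built in Section \ref{s3}, and the Euler flow in Section \ref{s4}. They are assembled in Section \ref{s5}. Theorem \ref{main} is proved in Section \ref{s6} and Theorem \ref{second} in Section \ref{s7}.

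\section{Notation and preliminary results}\label{s2}

Until Section \ref{s7}, $\Om$ is the unit disc. We fix a smooth nondecreasing function $\beta$, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$, and put $\chi(r)=1-\beta(|r|)$. We write $\|u\|_{H^1_\al}^2=\|u\|_{L^2}^2+\al\|\nabla u\|_{L^2}^2$.

To a stream function $\psi$ we associate $u=(\partial_2\psi,-\partial_1\psi)$, $\om=-\Delta\psi$, $q=\om-\al\Delta\om$ and
\[
\Res(\psi)=\dt q+u\cdot\nabla q-\nu\Delta\om.
\]
Let $\BS(g)$ be the divergence free field tangent to $\partial\Om$ whose curl is $g$. The operator $\BS$ is bounded from $L^p$ to $W^{1,p}$ for $1<p<\infty$. The disc is simply connected, so if $\nabla\psi=0$ on $\partial\Om$ then $u$ solves \eqref{sg}--\eqref{dir} with the force $\BS(\Res(\psi))$. The stream function of $\ub_0$ is $\rot=(1-|x|^2)/2$.

For $\al=0$, solutions are Leray solutions. For $\al>0$ they are taken in $L^\infty(0,T;W^{3,p})$. Both classes have uniqueness, the second by the $H^1_\al$ estimate for the difference of two solutions \cite[Section 4]{BI}.

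We use two systems of coordinates. The wall coordinates are given by $x=(1-n)(\cos s,\sin s)$, $|s|\le\pi$. Let $\Sigma$ be the $C^6$ curve $n=\max(s,0)^7$, $-\pi\le s\le\frac12$. The sheet coordinates $(s',n')$ are the arclength along $\Sigma$ from $x_0$ and the signed distance to $\Sigma$, positive towards the centre. They are $C^5$ near $\Sigma$, smooth on $\{s'\ge0\}$, and equal to $(s,n)$ for $s\le0$. In either system, omitting primes,
\begin{equation}\label{coord}
u\cdot\nabla=J^{-1}(\psi_n\partial_s-\psi_s\partial_n),\qquad
\Delta=J^{-1}\partial_s(J^{-1}\partial_s)+J^{-1}\partial_n(J\partial_n),
\end{equation}
where $1-J$ is $n$ times the curvature.

If $\psi^P(t,s,Y)=\sqrt t\,F(\xi,\eta)$ with $\xi=s/t$ and $\eta=Y/\sqrt t$, the Prandtl vorticity operator is
\begin{gather}
(\dt+\psi^P_Y\partial_s-\psi^P_s\partial_Y-\partial_Y^2)\psi^P_{YY}=t^{-3/2}P(F),\label{prandtl}\\
P(F)=(F_\eta-\xi)F_{\xi\eta\eta}-(F_\xi+\tfrac\eta2)F_{\eta\eta\eta}-\tfrac12F_{\eta\eta}-F_{\eta\eta\eta\eta}.\notag
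\end{gather}
We note that
\begin{equation}\label{mom}
P(F)=\partial_\eta\bigl[(F_\eta-\xi)F_{\xi\eta}-(F_\xi+\tfrac\eta2)F_{\eta\eta}-F_{\eta\eta\eta}\bigr].
\end{equation}
The Rayleigh layer $F_\eta=\erf(\eta/2)$ solves $P(F)=0$. For small $\la>0$ we define its truncation $R$ on $\eta\ge0$ by
\[
R(0)=0,\qquad R'(\eta)=1-\chi(\la\eta)\erfc(\eta/2).
\]
Then $P(R)$ and $R''-\pi^{-1/2}e^{-\eta^2/4}$ are $O(\la^k)$ in $L^1\cap L^\infty$ for every $k$.

The next lemma describes the flow before the force is turned on. Put $\Gamma_\tau=(\pi\tau)^{-1/2}e^{-n^2/4\tau}$ for $\tau>0$, and $\Gamma_0=0$.

\begin{lemma}\label{radial}
The solution $u^e$ of \eqref{sg}--\eqref{dir} with datum $u_0^\al$ and no force is circularly symmetric. Both $u^e(t)$ and $v^e(t)$ tend to $\ub_0$ in $L^2$ as $\al+\nu t\to0$. If $1<p\le\frac98$, $\gamma=\frac{p-1}{2p}$ and $\tau=\nu t>\al$, then
\[
\|q^e(t)-2+\Gamma_\tau\|_{L^p}\le C\bigl(\tau^{1/4}+\al^{1/2-\gamma}\tau^{-1/2}\bigr).
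\]
\end{lemma}

\begin{proof}
For circularly symmetric azimuthal fields the nonlinear terms are gradients and $\A=-\Delta$. Hence
\[
v^e=\exp\bigl(-\tau\A(1+\al\A)^{-1}\bigr)\ub_0,\qquad u^e=(1+\al\A)^{-1}v^e.
\]
The $L^2$ limits follow from the spectral theorem.

The azimuthal field $b(\tau)$ with component $|x|-\chi(4n)\erfc(n/(2\sqrt\tau))$ vanishes on $\partial\Om$, starts from $\ub_0$, and satisfies $\|\partial_\tau b+\A b\|_{L^2}\le C\tau^{-1/4}$ for $\tau\le1$. Duhamel's formula and the bound $\|\nabla e^{-\tau\A}\|_{L^2\to L^2}\le C\tau^{-1/2}$ give
\begin{equation}\label{stokes}
\|\curl e^{-\tau\A}\ub_0-2+\Gamma_\tau\|_{L^2}\le C\tau^{1/4}.
\end{equation}
This is trivially true also for $\tau=0$ and $\tau\ge1$. It settles the case $\al=0$.

For $\al>0$ we use the classical expansion of the Yosida approximation:
\[
v^e=e^{-\tau/\al}\sum_{k\ge0}\frac{(\tau/\al)^k}{k!}(1+\al\A)^{-k}\ub_0=\E\,e^{-X\A}\ub_0.
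\]
Here $X$ is a sum of independent exponential variables of mean $\al$, whose number is Poisson with mean $\tau/\al$. So $\E X=\tau$ and $\E(X-\tau)^2=2\al\tau$. When $X>0$ it is at least its first summand, so $\E(X^{-2\gamma}1_{X>0})\le C\al^{-2\gamma}$. From $\|\Gamma_\tau\|_{L^p}+\tau\|\partial_\tau\Gamma_\tau\|_{L^p}\le C\tau^{-\gamma}$ we get
\[
\|\Gamma_X-\Gamma_\tau\|_{L^p}\le C(X^{-\gamma}1_{X>0}+\tau^{-\gamma})\frac{|X-\tau|}\tau.
\]
By the Cauchy--Schwarz inequality, the expectation of this quantity is at most $C\al^{1/2-\gamma}\tau^{-1/2}$. We conclude with \eqref{stokes} at time $X$ and $\E X^{1/4}\le\tau^{1/4}$.
\end{proof}

\section{Main estimate}\label{s3}

Here we construct the profile $F^1$ of the layer which leaves the wall, and the profile $F^2$ of the attached layer beneath it. For $0<\mu<\frac14$ let
\[
U(\xi)=\beta\Bigl(\frac\xi\mu\Bigr)\Bigl[1-(1-\xi)\beta\Bigl(\frac{1-\xi}\mu\Bigr)\Bigr].
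\]
This is a smoothing of $\min(\max(\xi,0),1)$, and $U(1-\xi)=1-U(\xi)$.

\begin{proposition}\label{profiles}
There are constants $N$ and $C$ with the following property. For every small $\la$, with $\mu=\la^N$, there exist smooth functions $F^1$ on $\{\eta\ge0\}\cup\{\xi>-\mu\}$ and $F^2$ on $\{\eta\ge0\}$ such that:
\begin{itemize}
\item[(a)] $F^1=R$ for $\xi\le-2\mu$ and $F^1=\eta$ for $\xi\ge2$. For $\xi\le\mu$ and $\eta\le0$ we have $F^1=F^1_\eta=0$ wherever $F^1$ is defined.
\item[(b)] $F^2=0$ for $\xi\le\mu$, $F^2=R$ for $\xi\ge1$, and $F^2=F^2_\eta=0$ at $\eta=0$.
\item[(c)] $0\le F^i_\eta\le1$ and $F^i_{\eta\eta}\ge0$. For $\eta\ge3/\la$ we have $F^1_\eta=1$ and $F^2_\eta=U(\xi)$. For $\eta\le-3/\la$ we have $F^1_\eta=U(\xi)$.
\item[(d)] On $|\eta|\le3/\la$, the $C^5$ norm of $F^i$ is at most $\la^{-C}$.
\item[(e)] $\iint_{|\xi|\le2}|P(F^i)|\,d\xi\,d\eta\le C\la^{1/8}$.
\end{itemize}
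\end{proposition}

The integer $N\ge2$ is chosen at the end of the section. Until then, $\La$ denotes any bound of the form $C_N\la^{-K}$ in which \emph{$K$ does not depend on $N$}. We take $\la$ small depending on $N$, and put $\kappa=\mu/8$.

In the Crocco variables $w=F_\eta$ and $W(\xi,w)=F_{\eta\eta}$, the equation to solve is
\begin{equation}\label{crocco}
(w-\xi)W_\xi=W^2W_{ww}+\tfrac12W.
\end{equation}
The Rayleigh layer corresponds to the function $H$ defined by $H(\erf(\eta/2))=\pi^{-1/2}e^{-\eta^2/4}$. It satisfies $HH''=-\frac12$, $H'(0)=0$ and $H(1)=0$. We solve \eqref{crocco} for $0\le\xi<1$ and $\kappa+(1-\kappa)\xi\le w\le1$, with $W=\kappa$ at the lower end and
\[
W(0,w)=W_0(w):=\kappa+\min\bigl(H_*(w),\,\kappa^{-1}\sqrt{w-\kappa}\bigr).
\]
There are two cases, which will give $F^1$ and, after a reflection, $F^2$.
\begin{itemize}
\item Case I: $H_*(w)=H(w)$, and $W=\kappa$ at $w=1$. We set $d(z)=\min(z,1-z)$.
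\item Case II: $H_*(w)=H(1-w)$, and $W_w=0$ at $w=1$. We set $d(z)=z$.
\end{itemize}

The substitution
\[
\sigma=-\log(1-\xi),\qquad w=\xi+(1-\xi)z,\qquad W=(1-\xi)V(\sigma,z)
\]
turns \eqref{crocco} into the autonomous equation
\begin{equation}\label{V}
zV_\sigma=V^2V_{zz}+z(1-z)V_z+(z+\tfrac12)V,\qquad\sigma>0,\quad\kappa<z<1.
\end{equation}
The maximum principle gives the a priori bounds $\kappa\le V\le e^{2\sigma/\kappa}$. So this one-dimensional problem is uniformly parabolic on bounded time intervals, and its data are H\"older continuous. The classical theory \cite[Chapters V and VI]{LSU} gives a global continuous solution, smooth for $\sigma>0$. We need bounds which do not deteriorate as $N$ grows.

\begin{lemma}\label{Vlem}
In both cases the following statements hold.
\begin{itemize}
\item[(i)] For $\sigma>0$, $V$ is concave in $z$ and $V\le e^\sigma$. Where $d\ge\mu/4$ we have $V\ge d/8$.
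\item[(ii)] If $\sigma\ge\la$, $d\ge\mu$ and $j+k\le6$, then $d^jz^k|\partial_z^j\partial_\sigma^kV|\le\La d$.
\item[(iii)] If $\la\le\sigma\le2\la$ and $\rho=\la^{1/3}$, then $\int_{3\rho}^{1-3\rho}|V^{-1}-H_*^{-1}|\,dz\le C\rho$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) We first show that $W_\xi\le0$. Fix $\xi_1<1$ and let $k$ be the maximum of $W(\xi',w)/W(\xi,w)$ over $0\le\xi\le\xi'\le\xi_1$, with $(\xi',w)$ in the domain. The quotient is defined because the $w$-interval shrinks as $\xi$ grows.

Suppose that $k>1$. At a maximum point we have $\xi<\xi'$ and $W(\xi',w)>\kappa$, so $(\xi',w)$ is not on a Dirichlet boundary. Also $W_\xi(\xi',w)\ge0$, so $WW_{ww}\ge-\frac12$ at $(\xi',w)$.

If $\xi>0$, put $B=W(\xi,\cdot)$. Then $W_\xi(\xi,w)=0$, so $BB''=-\frac12$ at $w$. If $\xi=0$, let $B$ be whichever of $\kappa+H_*$ and $\kappa+\kappa^{-1}\sqrt{\,\cdot-\kappa}$ equals $W_0$ at $w$. Both satisfy $BB''\le-\frac12$. In each case $kB-W(\xi',\cdot)$ is nonnegative and vanishes at $w$ together with its derivative. When $w=1$, the last fact comes from the Neumann condition. Therefore
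\[
WW_{ww}(\xi',w)\le k^2BB''(w)\le-\tfrac12k^2<-\tfrac12,
\]
which is a contradiction.

We have thus $W\le W_0\le1$ and $VV_{zz}=WW_{ww}\le-\frac12$. If $M=\max_zV(\sigma,z)$, then $V_{zz}\le-1/(2M)$. Evaluating at the midpoint of $[\kappa,1]$ gives $M\ge(1-\kappa)^2/(16M)$, that is $M\ge(1-\kappa)/4$. In Case II, $V$ is moreover nondecreasing in $z$. Concavity now implies
\begin{equation}\label{conc}
V\ge d/8,\qquad|V_z|\le2V/d\qquad\text{where }d\ge2\kappa=\mu/4.
\end{equation}

(ii) Let $b=1/N$ and $A(\sigma)=C_N(1+\sigma^{-1/2})$. For the function $Az^{1-b}$, the left side of \eqref{V} minus the right side is at least
\[
z^{1-b}\bigl(A'+b(1-b)A^3-2A\bigr),
\]
which is positive if $C_N$ is large. This function is infinite at $\sigma=0$, exceeds $\kappa$, and has positive slope at $z=1$. So it lies above $V$. In Case I the same argument applies to $A(1-z+\kappa)^{1-b}$. Since $\mu^{-b}=\la^{-1}$, we obtain
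\begin{equation}\label{upper}
V\le\La d\qquad\text{for }\sigma\ge\la/2,\ d\ge\mu/4.
\end{equation}

Fix $\sigma_0\ge\la$ and $z_0$ with $d_0=d(z_0)\ge\mu$. Put $z=z_0+d_0y/2$, $\sigma=\sigma_0+z_0\tau$ and $Q=V/d_0$, for $|y|\le1$, $z\le1$ and $-\la/2\le\tau\le0$. Then
\[
\frac z{z_0}Q_\tau=4Q^2Q_{yy}+\frac{2z(1-z)}{d_0}Q_y+(z+\tfrac12)Q.
\]
The explicit coefficients are bounded in every $C^k$ by absolute constants, and $z/z_0\ge\frac12$. By \eqref{conc} and \eqref{upper}, $\frac1{16}\le Q\le\La$ and $|Q_y|\le\La$.

Writing $Q^2Q_{yy}=(Q^2Q_y)_y-2QQ_y^2$, we see that the average of $Q$ on an interval of length $r\le1$ has time derivative at most $\La/r$. Hence $|Q(\tau,y)-Q(\tau',y)|\le\La(r+|\tau-\tau'|/r)$, and we take $r=|\tau-\tau'|^{1/2}$. So the H\"older norm of $Q$ is at most $\La$.

Let $Q_0=Q(0,0)$ and rescale again by $y=ry'$, $\tau=r^2Q_0^{-2}\tau'$, with $r=1/\La$ small enough. On the unit backward cylinder, $Q/Q_0$ takes values in $[\frac12,2]$, has bounded H\"older norm, and solves a uniformly parabolic equation, all with absolute constants. Iterated Schauder estimates \cite[Chapter IV]{LSU}, in the interior or at the Neumann boundary, bound its derivatives at the origin by absolute constants. Scaling back proves (ii).

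(iii) Take a cutoff $0\le\varphi\le1$ supported in $[\rho,1-\rho]$, equal to $1$ on $[2\rho,1-2\rho]$, with $|\varphi^{(j)}|\le C\rho^{-j}$. For $0<\xi\le2\la$, equation \eqref{crocco} gives
\[
\frac d{d\xi}\int\frac\varphi W\,dw\le-\int W\,\partial_w^2\Bigl(\frac\varphi{w-\xi}\Bigr)dw\le C\rho^{-2}.
\]
Since $W\le W_0$, it follows that $\int_{2\rho}^{1-2\rho}|W^{-1}-W_0^{-1}|\,dw\le C\la\rho^{-2}=C\rho$. On this interval $W_0=\kappa+H_*$. As $|w-z|\le2\la$ and $H_*$ is concave,
\[
\Bigl|\frac{1-\xi}{W_0(w)}-\frac1{H_*(z)}\Bigr|\le\frac{C\la}{\min(z,1-z)^2}\qquad\text{for }3\rho\le z\le1-3\rho.
\]
The integral of the right side is at most $C\la/\rho$. This proves (iii).
\end{proof}

\begin{proof}[Proof of Proposition \ref{profiles}]
We treat both cases together. In Case I, $\eta$ ranges over $\R$. We put $z_*=\frac12$ and define $\eta_*$ by $\erf(\eta_*/2)=\frac12$. We let $R_*$ be the convolution of $R1_{\eta>0}$ with a standard nonnegative mollifier of width $\la$ supported in $[0,\la]$. In Case II, $\eta\le0$, and we put $z_*=1$, $\eta_*=0$ and $R_*(\eta)=\eta+R(-\eta)$.

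\emph{Step 1: return to physical variables.} For $0\le\xi<1$ and $\sigma=-\log(1-\xi)$, define $Z(\xi,\eta)$ by
\begin{equation}\label{Z}
\eta=\eta_*+\int_{z_*}^Z\frac{dz}{V(\la+\sigma,z)}.
\end{equation}
Then $w=\xi+(1-\xi)Z$ satisfies $w_\eta=\widetilde W(\xi,w)$, where $\widetilde W=(1-\xi)V(\la+\sigma,z)$. Since \eqref{V} is autonomous, $\widetilde W$ solves \eqref{crocco}. Regard $\eta$ as a function of $(\xi,w)$, so that $\eta_w=1/\widetilde W$, and put
\[
G=-(w-\xi)\eta_\xi-\widetilde W_w-\tfrac\eta2.
\]
We have $w_\xi=-\widetilde W\eta_\xi$ and $w_{\eta\eta}=\widetilde W\widetilde W_w$. Equation \eqref{crocco} says that $G_w=-\eta_\xi$. In the variables $(\xi,\eta)$ we therefore have
\begin{equation}\label{G}
(w-\xi)w_\xi-(G+\tfrac\eta2)w_\eta-w_{\eta\eta}=0,\qquad G_\eta=w_\xi.
\end{equation}
The value of $G$ at $\eta=\eta_*$ is
\[
G_*(\xi)=\bigl[z_*(1-z_*)V^{-1}-V_z\bigr](\la+\sigma,z_*)-\tfrac12\eta_*.
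\]
It is $O(\La)$, and it vanishes in Case II.

\emph{Step 2: truncation of the tails.} Choose a smooth nondecreasing $m:[0,1]\to[0,1]$ with $m(z)=z$ where $d\ge2\mu$, $m=0$ for $z\le\mu$ and, in Case I, $m=1$ for $z\ge1-\mu$. We can arrange that $|m^{(j)}|\le C\mu^{1-j}$ for $j\ge1$. Let $S=m(Z)$, extended by the constants $0$ and $1$ beyond the range of \eqref{Z}. Lemma \ref{Vlem}(i) gives $d(Z)\le Ce^{-|\eta|/8}$ as long as $d(Z)\ge\mu$. In particular $S$ is locally constant for $|\eta|\ge1/\la$. Define
\[
F^\sharp=R_*(\eta_*)+\int_0^\xi G_*+\int_{\eta_*}^\eta\bigl(\xi+(1-\xi)S\bigr)\,d\eta'.
\]
Where $d(Z)\ge2\mu$ we have $F^\sharp_\eta=w$ and $F^\sharp_\xi=G$, so $P(F^\sharp)=0$ by \eqref{G} and \eqref{mom}. Where $S$ is constant, $P(F^\sharp)=0$ as well.

Let $d=d(Z)\ge\mu$. We have $Z_\eta=V$. Differentiating \eqref{Z} and using Lemma \ref{Vlem}(ii), we find
\[
|Z_\sigma|\le\La d\,\Bigl|\int_{z_*}^Z\frac{dz}{z\,d(z)}\Bigr|\le\La\frac dZ,\qquad
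|Z_{\sigma\eta}|=|V_\sigma+V_zZ_\sigma|\le\La\frac dZ.
\]
Consequently
\begin{equation}\label{S}
|S_\eta|+|S_{\eta\eta}|+|S_{\eta\eta\eta}|+Z|S_\sigma|+Z|S_{\sigma\eta}|\le\La d.
\end{equation}
Moreover
\[
F^\sharp_\xi=G_*+\int_{\eta_*}^\eta(1-S+S_\sigma),\qquad F^\sharp_{\xi\eta\eta}=S_{\sigma\eta}-S_\eta,\qquad0\le F^\sharp_\eta-\xi\le CZ.
\]
The first two quantities are $O(\La)$ for $|\eta|\le3/\la$, because $d\le Z$. These formulas and \eqref{S} give $|P(F^\sharp)|\le\La\mu$ where $\mu\le d\le2\mu$. Hence
\[
\int_0^1\!\!\int|P(F^\sharp)|\,d\eta\,d\xi\le\La\mu.
\]

\emph{Step 3: the end of the layer.} Put $c=R_*(\eta_*)-\eta_*+\int_0^1G_*$, which is zero in Case II, and
\[
\Phi=F^\sharp-\eta-c=-\int_\xi^1G_*-(1-\xi)\int_{\eta_*}^\eta(1-S).
\]
For all real $\xi$ define
\begin{equation}\label{F}
F=\Bigl(1-\beta\Bigl(\frac\xi\mu\Bigr)\Bigr)R_*+\beta\Bigl(\frac\xi\mu\Bigr)\Bigl[\eta+c\chi(\xi)+\beta\Bigl(\frac{1-\xi}\mu\Bigr)\Phi\Bigr].
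\end{equation}
Then $F=F^\sharp$ for $2\mu\le\xi\le1-2\mu$, and $P(F)=0$ for $\xi\ge1-\mu$ or $|\eta|\ge3/\la$. For $|\eta|\le3/\la$, the function $\Phi$ and its first four $\eta$-derivatives are $O(\La(1-\xi))$. So $P(F)=O(\La)$ for $1-2\mu\le\xi\le1-\mu$, and this strip contributes at most $\La\mu$ to the integral of $|P(F)|$.

\emph{Step 4: the point of separation.} On $\mu\le\xi\le2\mu$ we have $F=R_*+\beta(\xi/\mu)D$ with $D=F^\sharp-R_*$. There
\[
P(F)=\mu^{-1}\beta'(\xi/\mu)\bigl[(F_\eta-\xi)D_{\eta\eta}-DF_{\eta\eta\eta}\bigr]+O(\La).
\]
The contribution of this strip is thus at most
\begin{equation}\label{junction}
C\sup_\xi\bigl(\|D_{\eta\eta}\|_{L^1}+\|D\|_{L^\infty}\|F_{\eta\eta\eta}\|_{L^1}\bigr)+\La\mu,
\end{equation}
with norms taken on $|\eta|\le3/\la$.

The norm $\|S_{\eta\eta}\|_{L^1}$ is the total variation of $m'V$ in $z$. It is bounded by an absolute constant, because $V$ is concave and $V\le2$ here. Also $\|R_*'''\|_{L^1}\le C$. Hence $\|F_{\eta\eta\eta}\|_{L^1}\le C$.

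Let $Z_*(\eta)$ be given by \eqref{Z} with $H_*$ in place of $V$. It equals $\erf(\eta/2)$, extended by zero for $\eta<0$, in Case I, and $1-\erf(-\eta/2)$ in Case II. By Lemma \ref{Vlem}(iii), $Z$ and $Z_*$ reach each level in $[3\rho,1-3\rho]$ at points at most $C\rho$ apart. In Case II we also use that $1/V$ and $1/H_*$ are bounded near $z=1$. Since $S$ and $Z_*$ are monotone and $Z_*$ is Lipschitz, it follows that $|S-Z_*|\le C\rho$. We also have $|S-Z_*|\le Ce^{-|\eta|/8}$ and $\|Z_*-R_*'\|_{L^1}\le C\la$. Therefore
\[
\|S-R_*'\|_{L^1}\le C\la^{1/4}.
\]
The inequality $\|g'\|_{L^1}^2\le C\|g\|_{L^1}\|g''\|_{L^1}$, valid on a line or a half-line, gives $\|S_\eta-R_*''\|_{L^1}\le C\la^{1/8}$. Finally $D(\xi,\eta_*)=O(\La\mu)$ and $D_\eta=S-R_*'+\xi(1-S)$. So \eqref{junction} is at most $C\la^{1/8}+\La\mu$.

\emph{Step 5: conclusion.} From Case I we take $F^1=F$ for $\xi>-\mu$, and
\[
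F^1=R+\beta(3+\xi/\mu)(R_*-R)\qquad\text{for }\xi\le-\mu,\ \eta\ge0.
\]
The strip $|\xi|\le\mu$ contributes at most $\La\mu$. The strip $-2\mu\le\xi\le-\mu$ is estimated by \eqref{junction} with $D=R_*-R$, and contributes at most $C\la+\La\mu$. Where the profile equals $R$, the contribution is negligible.

From Case II we take $F^2(\xi,\eta)=\eta+F(1-\xi,-\eta)$. A direct calculation gives $P(F^2)(\xi,\eta)=P(F)(1-\xi,-\eta)$.

In both cases the integral in (e) is at most $C\la^{1/8}+C_N\la^{N-K}$, with $K$ independent of $N$. We fix $N\ge K+1$ and obtain (e). Properties (a), (b) and (c) can be read from \eqref{F}: the function $F_\eta$ is a convex combination of $R_*'$, $1$ and $F^\sharp_\eta$, and its limit as $\eta\to-\infty$ is $U(\xi)$. Property (d) follows from Lemma \ref{Vlem}(ii), since $V$ is used only where $d\ge\mu$ and $1-\xi\ge\mu$.
\end{proof}

\section{Construction of the limit flow}\label{s4}

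Near $x_0$, the curve $\Sigma$ divides $\Om$ into the region $\{n'>0\}$ and the cusp $\mathcal C=\{n>0,\ n'<0\}$. In the cusp, $s'/s\to1$ and $(n+|n'|)/s^7\to1$ as $s\to0$. We fix $T$ so small that these ratios are close to $1$ in $B(x_0,7T)$. The two collars
\[
\{0<n\le s^7/5\},\qquad\{0<-n'\le s'^7/5\}
\]
are then disjoint there. For $0<\mu<\frac14$ and $s>0$ put
\[
c_\mu(t,s,n)=n\,\chi\Bigl(\frac{10n}{s^7}\Bigr)\beta\Bigl(\frac s{\mu t}\Bigr)\Bigl[1-\Bigl(1-\frac st\Bigr)\beta\Bigl(\frac{t-s}{\mu t}\Bigr)\beta\Bigl(\frac{t-s}{|n|}\Bigr)\Bigr].
\]
For $\mu=0$ we replace the two factors containing $\mu$ by $1$. Define
\[
\varphi_\mu=\begin{cases}n'&\text{if }n'\ge0,\\c_\mu(t,s,n)+c_\mu(t,s',n')&\text{in }\mathcal C,\end{cases}
\qquad
\psi_\mu=\rot+\chi\Bigl(\frac{|x-x_0|}{3t}\Bigr)(\varphi_\mu-\rot).
\]

For $\mu>0$ the following facts are immediate from the formulas.
\begin{itemize}
\item On $\partial\Om$ we have $\psi_\mu=0$. The tangential velocity $\partial_n\psi_\mu$ is $1$ for $s<0$ and $U(s/t)$ for $s>0$.
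\item On $\Sigma\cap\{0<s'\le2t\}$ we have $\psi_\mu=0$. The tangential velocity is $1$ on the side $n'>0$ and $U(s'/t)$ on the other side.
\item Off the closure of $\Sigma_t$, the function $\psi_\mu$ is $C^5$. Its derivatives in $(t,x)$ up to order five are bounded by $(\mu t)^{-C}$.
\end{itemize}
The first two facts hold also for $\mu=0$, with $U(\xi)=\min(\xi,1)$. Let $u_\mu$ be the velocity of $\psi_\mu$. Off $\Sigma_t$, define pointwise
\[
\om_\mu=-\Delta\psi_\mu,\qquad g_\mu=\dt\om_\mu+u_\mu\cdot\nabla\om_\mu.
\]
We denote these three objects by $\ub$, $\overline\om$ and $\overline g$ when $\mu=0$.

\begin{lemma}\label{outer}
Let $1<p<\frac98$. Uniformly in $0\le\mu<\frac14$ and $0<t\le T$,
\[
\|u_\mu(t)\|_{L^\infty}+\|\om_\mu(t)\|_{L^p}\le C,\qquad\|\om_\mu(t)\|_{L^1(\Om\cap B(x_0,6t))}\le Ct.
\]
As $\mu\to0$, we have $u_\mu\to\ub$ in $L^\infty(0,T;L^2)$ and $g_\mu\to\overline g$ in $L^p((0,T)\times\Om)$. Moreover $\int_\Om\overline g(t)=0$ for almost every $t$.
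\end{lemma}

\begin{proof}
Outside $B(x_0,6t)$ we have $\om_\mu=2$ and $g_\mu=0$. Inside this ball but outside the collars, $\varphi_\mu$ is $n'$ or $0$. The derivatives of $\psi_\mu$ of order $k$ are then $O(t^{1-k})$, so $|\om_\mu|\le Ct^{-1}$ and $|g_\mu|\le Ct^{-2}$.

Consider either collar in its own coordinates, without primes. Put $h=s^7$ and $r=t-s$. Except on the set $\{|n|\le r\le t/2\}$, we have
\[
|\dt^i\partial_s^j\partial_n^l\psi_\mu|\le C\,\frac st\,t^{-i}s^{-j}h^{1-l},\qquad i+j+l\le3.
\]
Indeed, for $s\le t/2$ the bracket in $c_\mu$ equals $s/t$. For $r\le|n|$ it equals $1$ and $s$ is comparable to $t$; here we also use that $\rot$ vanishes on the wall, and vanishes to order seven at $x_0$ along $\Sigma$. By \eqref{coord},
\[
|u_\mu|\le C,\qquad|\om_\mu|\le\frac{Cs}{th},\qquad|g_\mu|\le\frac{Cs}{t^2h}.
\]

On the exceptional set put $\ell=\min(h,r)$, so that $|n|\le\ell$. There $\psi_\mu$ is $n\chi(10n/s^7)$ plus a term whose derivative $\dt^i\partial_s^j\partial_n^l$ is $O(t^{-1}r^{1-i-j}\ell^{1-l})$. Hence
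\[
|\partial_n\psi_\mu|\le C,\quad|\partial_s\psi_\mu|\le\frac{C\ell}t,\quad
|\om_\mu|+\ell|\partial_n\om_\mu|+t|\dt\om_\mu|+t|\partial_s\om_\mu|\le\frac C\ell,
\]
and so $|g_\mu|\le C/(t\ell)$.

Integrating, we find for $1\le p<\frac98$
\begin{gather*}
\int_{\Om\cap B(x_0,6t)}|\om_\mu|^p\le C(t^{2-p}+t^{8-7p}),\\
\int_\Om|g_\mu|^p\le Ct^{2-2p}+Ct^{-2p}\int_0^{7t}s^{7-6p}\,ds+Ct^{-p}\int_0^{t/2}\ell^{1-p}\,dr\le Ct^{8-8p}.
\end{gather*}
The last bound is integrable in time. At almost every point, $g_\mu=\overline g$ for all small $\mu$. Together with the uniform bound for a slightly larger exponent, this gives convergence in $L^p$. The difference $u_\mu-\ub$ is bounded and is supported in a set of area $O(\mu)$.

Finally let $\mu>0$. The circulation along the wall is $2\pi-t\int_0^1(1-U)$, and the jump of velocity across $\Sigma_t$ has integral $t\int_0^1(1-U)$. The Stokes formula gives $\int_\Om\om_\mu=2\pi$. As $u_\mu$ is tangent to the wall and to the fixed curve across which it jumps, $\int_\Om g_\mu=\frac d{dt}\int_\Om\om_\mu=0$. We let $\mu\to0$.
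\end{proof}

We define $f=\BS(\overline g)$. The traces listed above and Lemma \ref{outer} prove assertions (iii) and (iv) of Theorem \ref{main}.

\section{Construction of the solution for fixed $\al$ and $\nu$}\label{s5}

We may assume that $\delta\le1$. Let $0\le\al\le\nu^{1+\delta}$ and set
\[
\ep=\sqrt\nu,\qquad\la=\nu^a,\qquad\mu=\la^N,\qquad\varrho=(\la\mu)^8.
\]
In the finitely many bounds of the form $\la^{-C}$ below, the exponent does not depend on $a$, $\al$ or $\nu$. We fix $a>0$ so small that, for all these exponents and for small $\nu$,
\begin{equation}\label{choice}
\la^{-C}\nu^{\delta/4}\le\la^2,\qquad3\ep/\la<\varrho.
\end{equation}
In particular $\la^{-C}(\ep+\al/\nu)\le2\la^2$.

Given a profile $F$, let $F^\circ(\xi,\eta)=F(\xi,\eta)-\eta F_\eta(\xi,\pm\infty)$ for $\pm\eta>0$, and
\[
\Theta[F](t,s,n)=\sqrt{\nu t}\,\chi\Bigl(\frac n\varrho\Bigr)F^\circ\Bigl(\frac st,\frac n{\sqrt{\nu t}}\Bigr).
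\]
For $\la\le t\le T$ we define a separated flow and an attached flow by
\[
\Psi=\psi_\mu+\Theta[F^1](t,s',n')+\Theta[F^2](t,s,n),\qquad\Psi^R=\rot+\Theta[R](t,s,n).
\]
The term with $F^1$ is used for $-\pi<s'\le2t$ and the term with $F^2$ for $0<s\le\pi$. Both are set to zero elsewhere. They join smoothly at $s=\pm\pi$, where both profiles equal $R$.

Let us check the regularity and the boundary values of $\Psi$. Where $s$ or $s'$ is at least $\mu t$, the cusp has width at least $(\la\mu)^7/2$, which is much larger than $\varrho$. So the two correctors have disjoint supports. In the cusp, the terms $c_\mu$ and $\Theta$ attached to either curve vanish where its arclength is less than $\mu t$. By Proposition \ref{profiles}(c), the slopes subtracted in $F^\circ$ are exactly the tangential velocities of $\psi_\mu$. Therefore, in the strips
\[
\Om\cap\{|n'|\le\varrho,\ -\pi\le s'\le2t\}\quad(i=1),\qquad\Om\cap\{n\le\varrho,\ \mu t\le s\le\pi\}\quad(i=2),
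\]
we have in the corresponding coordinates
\begin{equation}\label{inner}
\Psi=\ep\sqrt t\,F^i\Bigl(\frac st,\frac n{\ep\sqrt t}\Bigr)+E,\qquad\|E\|_{C^5}\le\la^{-C},\qquad E=\partial_nE=0\text{ at }n=0.
\end{equation}
In the first strip $E=0$ for $|s'|\le2t$, because there $\psi_\mu$ is exactly $n'$ on one side of $\Sigma$ and $U(s'/t)n'$ on the other. It follows that $\Psi\in C^5([\la,T]\times\overline\Om)$. By Proposition \ref{profiles}(a) and (b), $\Psi=0$ and $\nabla\Psi=0$ on $\partial\Om$. The same is true of $\Psi^R$.

Let $q$ and $q^R$ be the functions $\om-\al\Delta\om$ associated with $\Psi$ and $\Psi^R$.

\begin{proposition}\label{glue}
For $\la\le t\le T$ we have
\begin{gather}
\|\Res(\Psi)-g_\mu\|_{L^1}+\|\Res(\Psi^R)\|_{L^1}\le C\la^{1/8},\label{r1}\\
\|\Res(\Psi)\|_{L^\infty}+\|\Res(\Psi^R)\|_{L^\infty}+\|q\|_{L^\infty}+\|q^R\|_{L^\infty}\le\la^{-C}\ep^{-1},\label{r2}\\
\|q^R-2+\Gamma_{\nu t}\|_{L^1}\le C\la^2,\qquad\|q-q^R\|_{L^1}\le Ct,\label{r3}\\
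\|\nabla(\Psi-\psi_\mu)\|_{L^2}^2+\|\nabla(\Psi^R-\rot)\|_{L^2}^2+\nu\|\nabla^2\Psi\|_{L^2}^2+\nu\|\nabla^2\Psi^R\|_{L^2}^2\le\la^{-C}\ep.\label{r4}
\end{gather}
\end{proposition}

\begin{proof}
Let $\LL$ be the part of the two strips where $|\eta|\le3/\la$, with $\eta=n/(\ep\sqrt t)$. Its area is at most $C\ep/\la$. Outside $\LL$ the functions $(F^i)^\circ$ do not depend on $\eta$, so $\Psi-\psi_\mu$ is $O(\la^{-C}\ep)$ in $C^5$. As $\al\le\nu=\ep^2$, we obtain
\begin{equation}\label{out}
\Res(\Psi)=g_\mu+O(\la^{-C}\ep),\qquad q=\om_\mu+O(\la^{-C}\ep)\qquad\text{outside }\LL.
\end{equation}

In $\LL$, write \eqref{inner} as $\Psi=\ep\psi^P(t,s,n/\ep)+E$. A derivative of the first term which contains $l$ normal derivatives is $O(\la^{-C}\ep^{1-l})$. With implied constants $\la^{-C}$, formula \eqref{coord} gives
\[
J=1+O(\ep),\quad\Psi_n=\psi^P_Y+O(\ep),\quad\Psi_s=\ep\psi^P_s+O(\ep^2),\quad\Delta\Psi=\ep^{-1}\psi^P_{YY}+e,
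\]
where $e$, $\dt e$, $\partial_se$, $\ep\partial_ne$ and $\ep^2\Delta e$ are $O(1)$. The normal velocity is $O(\ep)$, so both $\Delta^2\Psi$ and $(\dt+u\cdot\nabla)\Delta^2\Psi$ are $O(\ep^{-3})$. From \eqref{prandtl} we deduce that in $\LL$
\begin{equation}\label{in}
\begin{aligned}
\Res(\Psi)&=-\ep^{-1}t^{-3/2}P(F^i)+O\bigl(\la^{-C}(1+\al\ep^{-3})\bigr),\\
q&=-\ep^{-1}t^{-1/2}F^i_{\eta\eta}+O\bigl(\la^{-C}(1+\al\ep^{-3})\bigr).
\end{aligned}
\end{equation}
Relations \eqref{out} and \eqref{in} hold also for $\Psi^R$, with $R$, $0$ and $2$ in place of $F^i$, $g_\mu$ and $\om_\mu$. They imply \eqref{r2}, and the same derivative bounds give \eqref{r4}.

All the error terms have $L^1$ norm at most $\la^{-C}(\ep+\al/\nu)\le2\la^2$. So do the restrictions of $g_\mu$ and $\om_\mu$ to $\LL$. Since $dx=J\ep t^{3/2}d\xi\,d\eta$, Proposition \ref{profiles}(e) gives \eqref{r1}. The range $2\le|\xi|\le\pi/\la$ is harmless there, as it involves only $P(R)$.

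The first bound in \eqref{r3} follows from \eqref{in} and the estimate of $R''$ in Section \ref{s2}. For the second, note that $\Psi=\Psi^R$ outside $B(x_0,6t)$. Inside this ball, $q$ and $q^R$ have $L^1$ norm at most $Ct$. This follows from \eqref{out}, \eqref{in}, Lemma \ref{outer} and the bound $\int|F^i_{\eta\eta}|\,d\eta\le1$.
\end{proof}

It remains to connect $\Psi$ to the initial datum. Let $\psi^e$ be the stream function of the flow of Lemma \ref{radial}, normalized to vanish on $\partial\Om$. With $\theta_1=\beta(t/\la)$ and $\theta_2=\beta((t-2\la)/\nu^2)$, we set
\[
\psi^{\al,\nu}=\begin{cases}(1-\theta_1)\psi^e+\theta_1\Psi^R&\text{for }0\le t\le2\la,\\(1-\theta_2)\Psi^R+\theta_2\Psi&\text{for }2\la\le t\le T,\end{cases}
\qquad f^{\al,\nu}=\BS\bigl(\Res(\psi^{\al,\nu})\bigr).
\]
The velocity $u^{\al,\nu}$ of $\psi^{\al,\nu}$ solves \eqref{sg}--\eqref{dir} with datum $u_0^\al$ and force $f^{\al,\nu}$. It equals $u^e$ for $t\le\la$ and is $C^4$ afterwards, so it lies in the uniqueness class of Section \ref{s2}.

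\section{Passing to the limit $\nu\to0$}\label{s6}

We now complete the proof of Theorem \ref{main}. Choose $p$ with
\[
0<p-1<\min\Bigl(\frac18,\frac\delta4,\frac a{24}\Bigr).
\]

We begin with the forces. The residual vanishes for $t\le\la$. On radial functions $\Res$ is linear, so for $\la\le t\le2\la$
\[
\Res(\psi^{\al,\nu})=\theta_1\Res(\Psi^R)+\theta_1'(q^R-2+\Gamma_{\nu t})-\theta_1'(q^e-2+\Gamma_{\nu t}).
\]
The first two terms are $O(\la^{1/8})$ in $L^1(\Om)$ by \eqref{r1} and \eqref{r3}. Call the last term $e_2$. Since $\gamma\le\delta/8$ and $\al\le\nu^{1+\delta}<\nu\la$, Lemma \ref{radial} and \eqref{choice} give
\[
\|e_2(t)\|_{L^p}\le C\la^{-1}\bigl(\nu^{1/4}+\la^{-1/2}\nu^{\delta/2-2\gamma}\bigr)\le C\la^{-3/2}\nu^{\delta/4}\to0.
\]
For $2\la\le t\le2\la+2\nu^2$, the derivative bounds in the proof of Proposition \ref{glue} give
\[
\Res(\psi^{\al,\nu})=\theta_2'(q-q^R)+O(\la^{-C}\nu^{-1}).
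\]
By \eqref{r3}, the space-time $L^1$ norm on this interval is at most $C\la+\la^{-C}\nu$. That of $g_\mu$ is at most $\la^{-C}\nu^2$. For later times \eqref{r1} applies.

Altogether, using also \eqref{r2},
\[
\Res(\psi^{\al,\nu})=g_\mu1_{t>2\la}+e_1+e_2,\qquad\|e_1\|_{L^1}\le C\la^{1/8},\qquad\|e_1\|_{L^\infty}\le\nu^{-3},
\]
with norms on $(0,T)\times\Om$. Hence
\[
\|e_1\|_{L^p}^p\le C\nu^{a/8-3(p-1)}\to0.
\]
By Lemma \ref{outer}, $\Res(\psi^{\al,\nu})\to\overline g$ in $L^p((0,T)\times\Om)$. Thus $f^{\al,\nu}\to f$ in $L^p(0,T;W^{1,p})$.

We turn to the velocities. For $t\ge3\la$, the uniform convergence $u^{\al,\nu}\to\ub$ in $L^2$ follows from \eqref{r4} and Lemma \ref{outer}. For $t\le3\la$, all the flows involved are uniformly close to $\ub_0$, by Lemma \ref{radial}, \eqref{r4} and the bound $\|u_\mu(t)-\ub_0\|_{L^2}\le Ct$.

By \eqref{r4}, the dissipation of $\Psi$ and of $\Psi^R$ tends to zero. The energy $\|u^e\|_{H^1_\al}^2=\int u^e\cdot v^e$ tends to $\|\ub_0\|_{L^2}^2$ uniformly on $[0,T]$. The energy identity for $u^e$ then shows that its dissipation tends to zero too. This proves (i).

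The nonlinear terms of \eqref{sg} which contain $\al$ are derivatives of expressions of the type $\al u\nabla u$ and $\al\nabla u\nabla u$, see \cite[Section 5]{BI}. These expressions tend to zero in $L^1((0,T)\times\Om)$, by (i) and $\al\le\nu$. The strong convergence of $u^{\al,\nu}$ handles the other terms. So $\ub$ solves \eqref{euler} in the sense of distributions, with datum $\ub_0$. It is bounded by Lemma \ref{outer}.

Finally,
\[
\tfrac12\|u^{\al,\nu}(t)\|_{H^1_\al}^2+\nu\int_0^t\|\nabla u^{\al,\nu}\|_{L^2}^2=\tfrac12\|u_0^\al\|_{H^1_\al}^2+\int_0^t\!\!\int_\Om f^{\al,\nu}\cdot u^{\al,\nu}.
\]
The forces converge in $L^1(0,T;L^2)$, since $W^{1,p}\subset L^2$. For fixed $t>0$, \eqref{r4} gives $\al\|\nabla u^{\al,\nu}(t)\|_{L^2}^2\to0$. Passing to the limit yields the energy equality for $\ub$, which proves (ii). Assertions (iii) and (iv) were obtained in Section \ref{s4}. The proof of Theorem \ref{main} is complete.\qed

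\section{The case of small viscosity}\label{s7}

We prove Theorem \ref{second}. We use the following estimate from \cite[Proposition 3.3]{BI}. If $1<r<\infty$, $\kappa>0$, and $u\in W^{3,r}$ is divergence free and vanishes on $\partial\Om$, then
\[
\|u\|_{W^{1,r}}\le C\al^{-\frac12+\frac1{2r}-\kappa}\bigl(\|q\|_{L^r}+\|u\|_{H^1_\al}\bigr),
\]
with $C$ independent of $\al\le1$. Choose $r\in(1,p]$ and $\kappa$ so that $\frac12-\frac1{2r}+\kappa\le\frac\delta2$. The energy identity bounds $u=u^{\al,\nu}$ in $L^\infty(0,T;H^1_\al)$. Since $\nu\le\al^{1+\delta}$, we get
\begin{equation}\label{small}
\frac\nu\al\|\om\|_{L^r}\le C\al^{\delta/2}\bigl(1+\|q\|_{L^r}\bigr).
\end{equation}

The vorticity equation reads
\[
\dt q+u\cdot\nabla q+\frac\nu\al q=\curl f^{\al,\nu}+\frac\nu\al\om,
\]
where $u$ is Lipschitz and vanishes on the boundary. Write $q=q_1+q_2$, where $q_1$ has datum $q_0$ and source $\curl f^{\al,\nu}$, and $q_2$ has zero datum and source $\frac\nu\al\om$. Then $q_1$ is bounded in $L^\infty(0,T;L^p)$. By \eqref{small} and Gronwall's inequality, $q_2=O(\al^{\delta/2})$ in $L^\infty(0,T;L^r)$.

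If $u$ converges weakly to $\ub$ along a sequence, then $q=\curl(u-\al\Delta u)$ converges to $\curl\ub$ in distributions. So $\curl\ub$ is the weak limit of $q_1$, and it belongs to $L^\infty(0,T;L^p)$.\qed

\end{document}
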